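\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrmA}{Theorem 1}
\newtheorem*{thrmB}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Short sigma-definite words from the braid relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fromentin proved that an $n$-strand braid of length~$\ell$ can be written
as a word of length at most $6(n-1)^2\ell$ in which the generator of
largest index occurs with one sign only, and that such a word can be found
in quadratic time. We give a short proof, with the bound $(n-1)^2\ell$.
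It rests on a greedy factorization into band generators and on a condition
satisfied by adjacent factors. The proof of the length bound uses neither
the braid ordering nor Garside theory.
\end{abstract}

\maketitle

A word in the Artin generators $\sigma_1,\dots,\sigma_{n-1}$ of the braid
group~$B_n$ and their inverses is \emph{$\sigma$-definite} if it is empty,
or if the generator of largest index in it always has the same sign.
Dehornoy's ordering of~$B_n$ is total because each braid is represented by
such a word~\cite{D94,DDRW}. Write $\norm\beta$ for the length of a
braid~$\beta$ with respect to the Artin generators. The purpose of this
paper is to give an elementary proof of the following statement.

\begin{thrmA}
Every braid $\beta$ in~$B_n$ is represented by a $\sigma$-definite word
with at most $(n-1)^2\,\norm\beta$ letters.
\end{thrmA}

With the constant $6(n-1)^2$, this is the main theorem of
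Fromentin~\cite{F}. Earlier constructions of $\sigma$-definite words, such
as those of~\cite{D94,D97,FGRRW,DW}, gave bounds that were exponential at
best. Fromentin introduces the rotating normal form, shows that it contains
patterns called ladders, and controls a rewriting process by means of two
further classes of words, dangerous words and walls. Fromentin and
Paris~\cite{FP} then found a much simpler algorithm, with the constant
$n^2-n-1$. Their proof of its correctness relies on the existence of the
braid ordering, and on the description of its restriction to positive braids
obtained in~\cite{D08} from Burckel's work~\cite{Bu}. That approach is
pursued for other Garside groups in~\cite{AP,FG}. The best constant is known
to grow at least linearly in~$n$, see~\cite[Chapter~XVI]{DDRW}; we do not
determine its order of growth.

Our construction attaches to~$\beta$ a word $S_n(\beta)$ that satisfies the
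conclusion of Theorem~1 and does not depend on how $\beta$ is given. We
also recover the complexity bound of~\cite{F}.

\begin{thrmB}
For fixed~$n$, the word $S_n(\beta)$ can be computed in time $O(\ell^2)$
from any word of length~$\ell$ representing~$\beta$.
\end{thrmB}

The argument goes as follows. Let $\delta=\sigma_1\cdots\sigma_{n-1}$. Up to
a power of~$\delta$, the braid $\beta\delta\inv$ is a product of the band
generators of Birman, Ko and Lee. We remove bands from the right end, one at
a time, always taking the lowest one available. This gives
$\beta=\delta^m\,w\,\delta$, where $w$ is a word in slightly modified bands.
If $m<0$, we can read off an expression of~$\beta$ in which $\sigma_{n-1}$
never occurs positively. If $m\ge0$, the greedy choice ensures that every
factor of~$w$ containing $\sigma_{n-1}\inv$ can slide to the right through a
factor $\sigma_p\cdots\sigma_{n-1}$, which lowers its indices by one. The
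final~$\delta$ guarantees that such a factor is always present.

Several ingredients come from~\cite{F}. Our factorization is a variant of
the rotating normal form, which was itself modelled on~\cite{Bu,D08}.
Lemma~\ref{L:Exchange} is the quasi-commutation used there to find ladders,
relation~\eqref{E:Slide} is one of the reversing rules, and distributing
factors $\delta\inv$ along a word is how the negative case is treated
there. What we add is the rule for choosing the bands, the resulting
condition on two adjacent letters, and the final factor~$\delta$. Together
they replace ladders, dangerous words and walls, and they remove the
borderline cases between the two signs. The existence of $\sigma$-definite
representatives is not assumed, so it is reproved along the way.

Section~\ref{S:Bands} collects standard identities about bands, with their
proofs. Section~\ref{S:Admissible} describes the factorization, and
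Section~\ref{S:Signs} converts it into words of either sign. Theorems~1
and~2 are deduced in Section~\ref{S:Main}.

\section{Band generators}
\label{S:Bands}

Unless stated otherwise, $n\ge3$ is fixed. The group $B_n$ is defined by the
relations $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$ and
$\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $|i-j|=1$, and
$B_{n-1}$ is identified with the subgroup generated by
$\sigma_1,\dots,\sigma_{n-2}$. A \emph{$\sigma$-word} is a word in the
letters $\sigma_i$ and~$\sigma_i\inv$, which we regard as different letters.
We use the same symbol for a word and for the braid it represents. The
exponent sum is denoted by $e\colon B_n\to\mathbb Z$.

\subsection{Bands and the dual monoid}

For $1\le p\le q\le n$, put $d_{p,q}=\sigma_p\sigma_{p+1}\cdots\sigma_{q-1}$.
Thus $d_{p,p}$ is empty and $\delta=d_{1,n}$. The braid relations give
\begin{equation}
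\label{E:Shift}
\sigma_i\,d_{p,q}=d_{p,q}\,\sigma_{i-1}\qquad\text{for $p<i<q$},
\end{equation}
and therefore
\begin{equation}
\label{E:Slide}
d_{q,n}\inv\,d_{p,n}=d_{p,n}\,d_{q-1,n-1}\inv\qquad\text{for $p<q\le n$}.
\end{equation}

\begin{defi}[\cite{BKL}, with the conventions of~\cite{F}]
The \emph{bands} are the braids $a_{p,q}=d_{p,q}\,d_{p,q-1}\inv$ for
$1\le p<q\le n$. The \emph{dual monoid}~$M$ is the submonoid of~$B_n$ they
generate. For $g,h\in M$, we say that $h$ \emph{right-divides}~$g$ if
$g\in Mh$.
\end{defi}

We have $\sigma_p=a_{p,p+1}\in M$. Each band has exponent sum~$1$, so every
expression of $g\in M$ as a product of bands has $e(g)$ factors. Since
$d_{p,q}=d_{p,n}d_{q,n}\inv$, and $d_{q,n}$ commutes with~$d_{p,q-1}$, we
also have
\begin{equation}
\label{E:Three}
a_{p,q}=d_{p,n}\;d_{p,q-1}\inv\;d_{q,n}\inv .
\end{equation}

\subsection{Rotation and exchange}

Let $\phi$ be the automorphism $\beta\mapsto\delta\beta\delta\inv$ of~$B_n$.

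\begin{lemm}
\label{L:Rotation}
We have $\phi(a_{p,q})=a_{p+1,q+1}$ for $q<n$, and
$\phi(a_{p,n})=a_{1,p+1}$. In particular, $\phi$ permutes the bands and
$\phi(M)=M$.
\end{lemm}

\begin{proof}
The first formula follows from~\eqref{E:Shift}. For the second one,
\eqref{E:Slide} gives
\[
\delta\inv a_{1,p+1}\,\delta=(\delta\inv d_{1,p+1})(d_{1,p}\inv\,\delta)
=d_{p+1,n}\inv\,d_{p,n}=d_{p,n}\,d_{p,n-1}\inv=a_{p,n}.\qedhere
\]
\end{proof}

\begin{lemm}
\label{L:Fraction}
If $\beta$ is represented by a $\sigma$-word with $\nu$ negative letters,
then $\delta^\nu\beta\in M$.
\end{lemm}

\begin{proof}
Applying powers of~$\phi\inv$ to $\sigma_{n-1}\inv=\delta\inv d_{1,n-1}$
shows that $\sigma_i\inv\in\delta\inv M$ for all~$i$. As
$M\delta\inv=\delta\inv M$, the $\nu$ factors $\delta\inv$ can be collected
on the left.
\end{proof}

\begin{lemm}
\label{L:Exchange}
Suppose that $r<s\le p<q$ or $p<r<s\le q$. If $a_{r,s}$ right-divides
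$g\in M$, then it right-divides $g\,a_{p,q}$.
\end{lemm}

\begin{proof}
It suffices to see that $a_{r,s}\,a_{p,q}\,a_{r,s}\inv$ is a band. If $s<p$,
the two bands commute. They also commute if $p<r<s<q$, since
\eqref{E:Shift}, used twice, shows that $a_{p,q}$ commutes with~$\sigma_i$
for $p<i<q-1$. If $s=p$, then $d_{r,p-1}$ commutes with~$a_{p,q}$, so the
conjugate is $d_{r,p}\,a_{p,q}\,d_{r,p}\inv=a_{r,q}$. Finally, if $s=q$,
then $\phi^{-p}$ maps $a_{r,s}$ and $a_{p,q}$ to $a_{r-p,q-p}$ and
$a_{q-p,n}$, and we are back in the preceding case.
\end{proof}

\section{Admissible words}
\label{S:Admissible}

We modify the bands $a_{1,q}$ by removing the initial factor
$d_{1,n}=\delta$ from~\eqref{E:Three}.

\begin{defi}
For $1\le p<q\le n$, put
\[
b_{p,q}=a_{p,q}\quad\text{if $p\ge2$},\qquad b_{1,q}=\delta\inv a_{1,q}.
\]
A \emph{$b$-word} is a word $w=b_{p_1,q_1}\cdots b_{p_N,q_N}$ in these
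letters, without inverses. Its \emph{twist} is the number of indices~$i$
with $p_i=1$. It is \emph{admissible} if, for each $i<N$,
\begin{equation}
\label{E:Admissible}
q_i>p_{i+1}\ \text{ when $p_{i+1}\ge2$},\qquad
q_i\ge q_{i+1}\ \text{ when $p_{i+1}=1$}.
\end{equation}
\end{defi}

\begin{defi}
\label{D:W}
For $g\in M$, we define a $b$-word $W(g)$ by induction on~$e(g)$. The word
$W(1)$ is empty. For $g\ne1$, consider the bands $a_{p,q}$ that
right-divide~$g$. Choose the one for which $q$ is least and, subject to
this, $p$ is greatest. Write $g=h\,a_{p,q}$ and put
\[
W(g)=
\begin{cases}
W(h)\,b_{p,q}&\text{if $p\ge2$},\\
W(\phi\inv(h))\,b_{1,q}&\text{if $p=1$}.
\end{cases}
\]
\end{defi}

\begin{prop}
\label{P:W}
For every $g\in M$, the word $W(g)$ is admissible and has length~$e(g)$. If
$k$ is its twist, then $g=\delta^k\,W(g)$.
\end{prop}

\begin{proof}
We use induction on~$e(g)$, with the notation of Definition~\ref{D:W}. The
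length is clear, and the formula for~$g$ follows from
$h\,a_{1,q}=\delta\,\phi\inv(h)\,b_{1,q}$. It remains to
check~\eqref{E:Admissible} for the last two letters $b_{r,s}\,b_{p,q}$
of~$W(g)$, when $e(g)\ge2$.

Suppose $p\ge2$. Then $a_{r,s}$ right-divides~$h$. If we had $s\le p$, it
would right-divide~$g$ by Lemma~\ref{L:Exchange}, contrary to the minimality
of~$q$. Hence $s>p$.

Suppose $p=1$. Then $a_{r,s}$ right-divides~$\phi\inv(h)$. If we had $s<q$,
then $\phi(a_{r,s})=a_{r+1,s+1}$ would right-divide~$h$. As
$1<r+1<s+1\le q$, it would right-divide~$g$ by Lemma~\ref{L:Exchange}, and
it would have been preferred to~$a_{1,q}$. Hence $s\ge q$.
\end{proof}

\section{The two signs}
\label{S:Signs}

In this section, $w=b_{p_1,q_1}\cdots b_{p_N,q_N}$ is a $b$-word of length
$N\ge0$ and twist~$k$. We derive two $\sigma$-words from it.

\subsection{The negative expression}

This one is obtained letter by letter, and it exists for every~$w$.

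\begin{lemm}
\label{L:Negative}
The braid $\delta\inv w\,\delta$ is represented by a $\sigma$-word~$w^-$
that does not contain the positive letter~$\sigma_{n-1}$ and has length at
most $(2n-5)N+(n-1)k$.
\end{lemm}

\begin{proof}
By Lemma~\ref{L:Rotation}, we have
$\phi\inv(b_{1,q})=\delta\inv a_{q-1,n}$, and
\[
\phi\inv(b_{p,q})=
\begin{cases}
a_{p-1,q-1}&\text{if $p\ge2$},\\
a_{q-2,n-1}\,\delta\inv&\text{if $p=1$ and $q\ge3$},\\
d_{1,n-1}\inv&\text{if $p=1$ and $q=2$}.
\end{cases}
\]
So $\phi\inv(w)$ is a product of at most $k$ factors~$\delta\inv$ and of $N$
words in $\sigma_1^{\pm1},\dots,\sigma_{n-2}^{\pm1}$, each of length at most
$2n-5$.
\end{proof}

\subsection{The positive expression}

This is where admissibility is used.

\begin{lemm}
\label{L:Positive}
If $w$ is admissible, then the braid $w\,\delta$ is represented by a
$\sigma$-word~$w^+$ that contains~$\sigma_{n-1}$, does not
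contain~$\sigma_{n-1}\inv$, and has length at most $(2n-3)N-(n-1)(k-1)$.
\end{lemm}

\begin{proof}
For $i\le N$, put $u_i=d_{p_i,q_i-1}\inv$ and $v_i=d_{q_i,n}\inv$. Let $c_i$
be $d_{p_i,n}$ if $p_i\ge2$, and the empty word if $p_i=1$. Finally, put
$p_{N+1}=1$ and $c_{N+1}=d_{1,n}$. By~\eqref{E:Three},
\begin{equation}
\label{E:Expanded}
w\,\delta=c_1u_1v_1\cdot c_2u_2v_2\cdots c_Nu_Nv_N\cdot c_{N+1}.
\end{equation}
The right-hand side of~\eqref{E:Three} has $2(n-p)-1\le2n-3$ letters.
In~\eqref{E:Expanded} we have $N$ such words, with $k$ copies of~$\delta$
removed and one added, so the length bound holds. The
letter~$\sigma_{n-1}$ occurs in~$c_{N+1}$, and $\sigma_{n-1}\inv$ can occur
only in the factors~$v_i$.

We now move $v_N,\dots,v_1$ to the right, in this order. The factor $v_i$ is
moved just past~$c_j$, where $j$ is the least index $j>i$ for which $c_j$ is
nonempty. Let us justify this step. We have $p_l=1$ for $i<l<j$,
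so~\eqref{E:Admissible} gives
\[
q_i\ge q_{i+1}\ge\dots\ge q_{j-1}>p_j,
\]
where, for $j=N+1$, the last inequality just says $q_N>1$. As
$v_{i+1},\dots,v_{j-1}$ have already been moved past~$c_j$, the word standing
between $v_i$ and~$c_j$ is $u_{i+1}\cdots u_{j-1}$. Its letters have index
at most $q_i-2$, whereas those of~$v_i$ have index at least~$q_i$, so the two
words commute. Then, since $q_i>p_j$, relation~\eqref{E:Slide} gives
\[
v_i\,c_j=c_j\,d_{q_i-1,n-1}\inv .
\]
Thus $v_i$ is traded for a word of the same length that contains
no~$\sigma_{n-1}^{\pm1}$. After the $N$ moves we have the required
word~$w^+$.
\end{proof}

\section{The main result}
\label{S:Main}

\subsection{The word $S_n(\beta)$}

It remains to choose between the two expressions, which is done by comparing
two integers.

\begin{defi}
\label{D:S}
For $\beta\in B_2$, put $S_2(\beta)=\sigma_1^{e(\beta)}$. Let $n\ge3$ and
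$\beta\in B_n$. If $e(\beta)<0$, let $S_n(\beta)$ be the formal inverse of
the word $S_n(\beta\inv)$. If $e(\beta)\ge0$, let $t\ge0$ be the least
integer with $\delta^t\beta\in M$, let $w=W(\phi(\delta^t\beta))$, and let
$k$ be the twist of~$w$. Consider the $\sigma$-word
\[
U=
\begin{cases}
\delta^{k-t-1}\,w^+&\text{if $k>t$},\\
\delta^{-(t-k)}\,w^-&\text{if $k\le t$}.
\end{cases}
\]
It represents~$\beta$, because Proposition~\ref{P:W} gives
$\delta^{t+1}\beta\delta\inv=\delta^kw$, that is,
$\beta=\delta^{k-t-1}\,w\,\delta$. If $U$ contains $\sigma_{n-1}$
or~$\sigma_{n-1}\inv$, put $S_n(\beta)=U$. Otherwise $\beta$ lies
in~$B_{n-1}$, and we put $S_n(\beta)=S_{n-1}(\beta)$.
\end{defi}

\begin{proof}[Proof of Theorem~$1$]
We show by induction on~$n$ that $S_n(\beta)$ has the required properties.
The case $n=2$ is clear. Let $n\ge3$. Since inversion preserves lengths and
$\sigma$-definiteness, we may assume $e(\beta)\ge0$.

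Suppose first that $U$ contains $\sigma_{n-1}$ or~$\sigma_{n-1}\inv$. By
Lemmas~\ref{L:Negative} and~\ref{L:Positive} it does not contain both, so it
is $\sigma$-definite. Put $L=\norm\beta$, and let $\nu$ be the number of
negative letters in a shortest word for~$\beta$. Then $e(\beta)=L-2\nu\ge0$,
and Lemma~\ref{L:Fraction} gives $t\le\nu\le L/2$. Hence the length~$N$ of
the $b$-word~$w$ satisfies
\begin{equation}
\label{E:N}
N=e(\beta)+(n-1)t\le L+(n-3)\nu\le\tfrac12(n-1)L.
\end{equation}
The same two lemmas now bound the length $|U|$ of~$U$:
\begin{align*}
|U|&\le(2n-3)N-(n-1)t\le\tfrac12(2n-3)(n-1)L&&\text{if $k>t$},\\
|U|&\le(2n-5)N+(n-1)t\le(n-2)(n-1)L&&\text{if $k\le t$}.
\end{align*}
In both cases $|U|\le(n-1)^2L$.

Otherwise, $\beta$ lies in~$B_{n-1}$. Erasing the $n$th strand from any
$n$-strand diagram of~$\beta$ leaves an $(n-1)$-strand diagram of~$\beta$
with no more crossings. So $\norm\beta$ is the same in~$B_{n-1}$ as
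in~$B_n$, and the induction hypothesis applies.
\end{proof}

\begin{rema}
In~\cite{F}, length is also measured by counting each $a_{p,q}^{\pm1}$ and
each $d_{p,q}^{\pm1}$ as a single letter, and the bound obtained is
$3(n-1)\norm\beta$. Counted in this way, $U$ has at most $3N$ letters if
$k>t$, and at most $N+t$ letters if $k\le t$. By~\eqref{E:N} and induction
on~$n$, the word $S_n(\beta)$ has at most $\frac32(n-1)\norm\beta$ such
letters.
\end{rema}

\subsection{Computing $S_n(\beta)$}

To carry out the construction quickly, we need to divide in~$M$. For this
purpose only, we use the theorem of Birman, Ko and Lee that $M$ is a Garside
monoid with Garside element~$\delta$, see~\cite{BKL,BDM}. The two facts we
need are as follows.
\begin{itemize}
\item[(a)] For all $x,y\in M$ there is $z\in M$ such that $Mx\cap My=Mz$.
\item[(b)] The finite set $D=\{s\in M\mid\delta\in Ms\}$ contains all bands,
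and it coincides with $\{s\in M\mid\delta\in sM\}$.
\end{itemize}
They have a well-known consequence (compare~\cite{DP}), whose proof we
recall.

\begin{lemm}
\label{L:Division}
Let $s\in D$, and let $g$ be given as a product of $N\ge1$ bands. In time
$O(N)$ one can decide whether $s$ right-divides~$g$ and, if it does, write
$gs\inv$ as a product of bands.
\end{lemm}

\begin{proof}
For $s\in D$ and $x$ a band, write $Ms\cap Mx=Mz$ and $z=s'x=x's$ with
$s',x'\in M$. We have $\delta\in Mz$, so (b) gives $\delta\in zM\subseteq
s'M$, whence $s'\in D$. Store the finitely many pairs $(s',x')$ in a table,
with $x'$ written as a product of bands. If $g=hx$ with $h\in M$, then
$g\in Ms$ is equivalent to $g\in Mz$, hence to $h\in Ms'$. Moreover,
$gs\inv=h(s')\inv x'$. So one look-up reduces the problem from $N$ bands to
$N-1$. When no band is left, divisibility holds exactly when the current
element of~$D$ is~$1$.
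\end{proof}

\begin{proof}[Proof of Theorem~$2$]
The case $n=2$ is clear. Let $n\ge3$. After inverting the input if
necessary, we have $e(\beta)\ge0$. Let $\nu\le\ell$ be the number of
negative letters of the input. The proof of Lemma~\ref{L:Fraction} writes
$\delta^\nu\beta$ as a product of $O(\ell)$ bands, in time $O(\ell^2)$.

If $\delta^j\beta\in M$, then $\delta^{j-1}\beta$ lies in~$M$ exactly when
$\delta$ right-divides $\phi\inv(\delta^j\beta)=\delta^{j-1}\beta\delta$,
and it is then the quotient. So at most $\nu$ uses of
Lemma~\ref{L:Division} produce $t$ and~$\delta^t\beta$. Next,
Definition~\ref{D:W} takes $O(\ell)$ steps, each consisting of at most
$\binom n2$ divisions and at most one application of~$\phi\inv$. Thus $w$ is
obtained in time $O(\ell^2)$. The constructions of Section~\ref{S:Signs}
yield~$U$ within the same bound.

Finally, if $U$ contains no $\sigma_{n-1}^{\pm1}$, then it is an
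$(n-1)$-strand word of length $O(\ell)$ representing~$\beta$, and we
conclude by induction on~$n$.
\end{proof}

We end by running the construction on the braid used as an example
in~\cite{F}.

\begin{exam}
Let $n=4$ and $\beta=\sigma_1\sigma_3^{-2}\sigma_2\sigma_3$. Then $t=1$, and
the first steps of Definition~\ref{D:W} are
\begin{align*}
\phi(\delta\beta)=a_{2,3}\,a_{3,4}\,a_{1,2}\,a_{2,3}
  &=a_{2,3}\,a_{3,4}\,a_{1,3}\cdot a_{1,2},\\
\phi\inv(a_{2,3}\,a_{3,4}\,a_{1,3})=a_{1,2}\,a_{2,3}\,a_{2,4}
  &=a_{1,3}\,a_{1,4}\cdot a_{1,2},\\
\phi\inv(a_{1,3}\,a_{1,4})&=a_{2,4}\cdot a_{3,4}.
\end{align*}
So $w=b_{2,4}\,b_{3,4}\,b_{1,2}\,b_{1,2}$, with twist $k=2>t$, and
$\beta=w\,\delta$. The two factors $b_{1,2}=d_{2,4}\inv$ slide through the
final~$\delta$, and we obtain
\[
S_4(\beta)=a_{2,4}\,a_{3,4}\,\delta\,d_{1,3}^{-2}
=\sigma_2\sigma_3\sigma_2\inv\cdot\sigma_3\cdot\sigma_1\sigma_2\sigma_3
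\cdot\sigma_2\inv\sigma_1\inv\sigma_2\inv\sigma_1\inv ,
\]
a word in which $\sigma_3$ occurs only positively.
\end{exam}

\end{document}
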